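\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\IND}{\mathrm{IND}}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title{Independent sets in ordinal graphs omitting an infinite path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s, Hajnal and Milner asked for which limit ordinals $\alpha$ every graph on $\alpha$ has an infinite path or an independent set of order type $\alpha$. We characterize these ordinals under GCH with diamonds, so in particular in $L$, by a covering property which extends the Milner--Rado paradox. We prove that the answer ``for all of them'' is equiconsistent with an $\omega$-Erd\H{o}s cardinal. The counterexamples are built from dense families of guesses. This method also answers a question of Erd\H{o}s and Hajnal on almost disjoint set mappings on $\aleph_{\omega+1}$.
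\end{abstract}

\maketitle
\setcounter{section}{-1}

\section*{Annotated Content}

\noindent \S0 \quad Introduction
\medskip

\noindent \S1 \quad Some negative ordinals
\begin{enumerate}
\item[{}] [From $\diamondsuit_\kappa$ we get a counterexample on every indecomposable $\kappa$-paradoxical ordinal of cardinality $\kappa$.]
\end{enumerate}
\medskip

\noindent \S2 \quad Paradoxical ordinals and $\IND(\theta)$
\begin{enumerate}
\item[{}] [A $\theta$-paradoxical ordinal exists iff the free sequence property $\IND(\theta)$ fails. We also look at how such ordinals are distributed.]
\end{enumerate}
\medskip

\noindent \S3 \quad Complete characterization under GCH and diamonds
\begin{enumerate}
\item[{}] [Three positive results cover the remaining ordinals.]
\end{enumerate}
\medskip

\noindent \S4 \quad Independence: all limit ordinals may be positive
\medskip

\noindent \S5 \quad Almost disjoint set mappings

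\section{Introduction}

Call a limit ordinal $\alpha$ \emph{positive} if every graph on $\alpha$ with no infinite path has an independent set of order type $\alpha$; in symbols, $\alpha\to(\alpha,\text{infinite path})^2$. Otherwise call it \emph{negative}. The problem of determining the positive ordinals is due to Erd\H{o}s, Hajnal and Milner \cite{EHM}. Erd\H{o}s \cite{Er} offered \$500 for the general case; see also \cite{CG} and \cite[Problem 601]{Bl}. Our answer uses the following property.

\begin{definition}\label{0.1}
For an infinite cardinal $\theta$, an ordinal $\alpha$ is \emph{$\theta$-paradoxical} if there is $F:\alpha\to[\theta]^{<\aleph_0}$ such that for every $j<\theta$ the set
\[
S_j=\{x<\alpha: j\notin F(x)\}
\]
has order type $<\alpha$. Equivalently, there is a sequence of $\theta$ subsets of $\alpha$, each of order type $<\alpha$, any infinitely many of which cover $\alpha$.
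\end{definition}

The main results are the following (see \ref{3.5}, \ref{3.6}, \ref{4.1}).

\begin{theorem}\label{0.2}
1) Assume GCH, and $\diamondsuit_\kappa$ for $\kappa=\aleph_1$ and for every inaccessible $\kappa$. A limit ordinal is negative \underline{iff} its Cantor normal form has a term $\beta$ such that $|\beta|$ is regular uncountable and $\beta$ is $|\beta|$-paradoxical.

\noindent
2) Assume $V=L$. There is a negative indecomposable ordinal of cardinality $\kappa$ \underline{iff} $\kappa$ is regular uncountable and $\kappa\not\to(\omega)^{<\omega}_2$. For such $\kappa\ge\aleph_2$, both the positive and the negative indecomposable ordinals are unbounded in $\kappa^+$.

\noindent
3) The statement ``every limit ordinal is positive'' is equiconsistent with the existence of an $\omega$-Erd\H{o}s cardinal.
\end{theorem}

Using a theorem on set mappings, it was proved in \cite{EHM} that all limit ordinals below $\omega_1^{\omega+2}$ are positive. Baumgartner and Larson \cite{BL} showed that under $\diamondsuit$ all limit ordinals in $[\omega_1^{\omega+2},\omega_2)$ are negative. Larson proved that under Martin's axiom all limit ordinals below $2^{\aleph_0}$ are positive \cite{La2}. She also proved that under GCH, for $2\le m<\omega$, a cofinal set of ordinals of cardinality $\aleph_m$ are negative \cite{La1}.

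We know of no earlier criterion valid for all ordinals, and of no earlier indecomposable counterexample above $\aleph_\omega$. Whether ZFC proves that some counterexample exists also seems to have been open. By \ref{0.2}(2), a single threshold as in cardinality $\aleph_1$ cannot be expected in general.

The construction in \S1 resembles the method by which Shelah \cite{Sh706} rules out universal graphs omitting a complete bipartite graph. There a dense family of small guesses is fixed, and each guess is defeated by suitably chosen edges. The guesses are almost disjoint, so these edges together do not create the forbidden subgraph. Here we guess an independent set instead of an embedding, and the forbidden subgraph is the infinite path. Almost disjointness is replaced by the demand that each vertex deals with only finitely many guesses, and Definition \ref{0.1} is exactly what makes this possible. The positive results of \S3 use other arguments. In \S5 we use almost disjoint guesses in their original form.

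The constructions of \cite{BL}, \cite{La1} are the predecessors of \S1, and \ref{3.2} continues the set mapping approach of \cite{EHM}. Claims \ref{2.3} and \ref{3.4} are known and are proved for completeness. We quote standard facts from \cite{Je}, and the following theorem.

\begin{enumerate}
\item[$\circledast$] (Shelah \cite{Sh922}) If $\mu>\aleph_0$ and $2^\mu=\mu^+$, then $\diamondsuit_S$ holds for every stationary $S\subseteq\{\delta<\mu^+:\cf(\delta)\ne\cf(\mu)\}$. In particular $\diamondsuit_{\mu^+}$ holds.
\end{enumerate}

\bigskip
\centerline{$*\qquad *\qquad *$}
\bigskip

\begin{notation}
\begin{enumerate}
\item[$\bullet$] \emph{Indecomposable} ordinals are those of the form $\omega^\gamma$ with $\gamma\ge1$.
\item[$\bullet$] If $Y$ has indecomposable order type, $X\subseteq Y$ is \emph{small} in $Y$ when $\otp(X)<\otp(Y)$, and \emph{large} otherwise. Recall that the small sets form an ideal.
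\item[$\bullet$] The \emph{terms} of $\alpha$ are the powers $\beta_0\ge\dots\ge\beta_{k-1}$ of $\omega$ with $\alpha=\beta_0+\dots+\beta_{k-1}$.
\end{enumerate}
\end{notation}

\begin{definition}
A \emph{forest} is a partial order $\prec$ with no infinite chain, in which the predecessors of each point form a chain. If $u\prec v$ we call $u$ an \emph{ancestor} of $v$. Let $D(A)=\{v:u\preceq v$ for some $u\in A\}$ and $D(u)=D(\{u\})$.
\end{definition}

\begin{observation}\label{0.5}
1) A limit ordinal $\alpha$ is positive iff every forest on $\alpha$ has an antichain of order type $\alpha$.

\noindent
2) A limit ordinal is positive iff all its terms are.

\noindent
3) Let $\otp(Y)=\omega^\gamma$ and $1\le\gamma_*<\gamma$. Then $Y$ splits into consecutive intervals $Y_t$, $t<\cf(\omega^\gamma)$, called its \emph{pieces}, with indecomposable types in $[\omega^{\gamma_*},\omega^\gamma)$. A set which is large in unboundedly many pieces is large in $Y$.
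\end{observation}

\begin{proof}
1) The comparability graph of a forest has no infinite path. Indeed, such a path lies in $D(v_0)$ for a minimal point $v_0$. If a tail of it lies in $D(v_n)$, a further tail avoids $v_n$, and so lies in $D(v_{n+1})$ for an immediate successor $v_{n+1}$ of $v_n$. This gives an infinite chain.

Conversely, let $G$ have no infinite path. In each component $C$ choose a root $v$ and let $C_v=C$. Given $v$ and $C_v$, choose in each component $C'$ of $C_v\setminus\{v\}$ a neighbour $v'$ of $v$. Make $v'$ an immediate successor of $v$ and let $C_{v'}=C'$. An infinite branch would be a path, so every vertex is eventually chosen and we get a forest. Adjacent vertices stay in the same $C_v$ until one of them is chosen, so they are comparable. Hence antichains are independent.

2) Split $\alpha$ into consecutive intervals $J_l$ of types $\beta_l$. A subset of $\alpha$ has type $\alpha$ iff it is large in every $J_l$, since the natural sum is strictly monotone. So a negative term makes $\alpha$ negative.

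Suppose all terms are positive. Given a forest, choose antichains $X_l$ large in $J_l$. For $l\ne m$, split $X_l$ into two large halves, by parity of position. A point of $X_m$ has at most one ancestor in $X_l$. So for one of the halves, the points of $X_m$ with no ancestor in it form a large set. Shrink $X_l,X_m$ accordingly. After treating all ordered pairs, $\bigcup_l X_l$ is an antichain.

3) If $\gamma=\delta+1$, use $\omega$ intervals of type $\omega^\delta$. Otherwise use the types $\omega^{\gamma_t}$, where $\langle\gamma_t:t<\cf(\gamma)\rangle$ increases from $\gamma_*$ to $\gamma$.
\end{proof}

\section{Some negative ordinals}

We build a forest together with a dense family of small sets: every large set includes a member of the family. For each member, all points outside a small set will have an ancestor in it.

\begin{claim}\label{1.1}
Assume
\begin{enumerate}
\item[(a)] $\kappa$ is regular uncountable and $\diamondsuit_\kappa$ holds;
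\item[(b)] $\alpha$ is indecomposable, $|\alpha|=\kappa$ and $\alpha$ is $\kappa$-paradoxical.
\end{enumerate}
\underline{Then} $\alpha$ is negative.
\end{claim}

\begin{proof}
Identify $\alpha$ with $\kappa$ by a bijection. In this proof $<$ is the order of $\kappa$, while ``small'' and ``large'' keep their meaning from $\alpha$. Bounded subsets of $\kappa$ are small. Let $F:\kappa\to[\kappa]^{<\aleph_0}$ witness (b).
\begin{enumerate}
\item[$(*)_1$] For $n<\omega$ the set $\{x:|F(x)|\le n\}$ is small.
\end{enumerate}
[Why? It is included in $S_0\cup\dots\cup S_n$.]

Let $\langle A_\delta:\delta<\kappa\rangle$, with $A_\delta\subseteq\delta$, witness $\diamondsuit_\kappa$. We define $S\subseteq\kappa$ and the forest by induction on $x<\kappa$. At step $x$ we first decide whether $x\in S$. Then we either make $x$ a root or give it a parent $p(x)<x$; in that case its ancestors are $p(x)$ and the ancestors of $p(x)$. The rules are:
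\begin{enumerate}
\item[$\boxtimes_1$] $\delta\in S$ iff for every finite $s\subseteq S\cap\delta$ and $n<\omega$ there is $v\in A_\delta$ such that $|F(v)|>n$ and $v\in D(A_\varepsilon)$ for all $\varepsilon\in s$.
\item[$\boxtimes_2$] Let $s_x=S\cap F(x)\cap(x+1)$. If $s_x=\emptyset$ then $x$ is a root. Otherwise let $\delta=\max(s_x)$. Choose $p(x)\in A_\delta$ such that $|F(p(x))|>|F(x)|$ and $p(x)\in D(A_\varepsilon)$ for all $\varepsilon\in s_x\setminus\{\delta\}$.
\end{enumerate}
Rule $\boxtimes_1$ refers only to the ancestors of points below $\delta$, which are already determined. It makes the choice in $\boxtimes_2$ possible, and $p(x)<\delta\le x$.
\begin{enumerate}
\item[$(*)_2$] We get a forest.
\end{enumerate}
[Why? Passing to the parent decreases the ordinal, so each point has finitely many ancestors. Passing to a child decreases $|F(x)|$, so there is no infinite chain.]
\begin{enumerate}
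\item[$(*)_3$] If $\delta\in S$, then the points with no ancestor in $A_\delta$ form a small set.
\end{enumerate}
[Why? If $x\ge\delta$ and $\delta\in F(x)$, then $\delta\in s_x$, hence $p(x)\in D(A_\delta)$.]
\begin{enumerate}
\item[$(*)_4$] Every large $X$ includes $A_\delta$ for some $\delta\in S$.
\end{enumerate}
[Why? For finite $s\subseteq S$ and $n<\omega$, by $(*)_1$ and $(*)_3$ there is $v(s,n)\in X$ with $|F(v(s,n))|>n$ which belongs to $D(A_\varepsilon)$ for all $\varepsilon\in s$. The $\delta$ such that $v(s,n)<\delta$ for all finite $s\subseteq S\cap\delta$ and all $n$ include a club. Choose such a $\delta$ with $A_\delta=X\cap\delta$. Then $\delta\in S$ by $\boxtimes_1$.]

Let $X$ be large and let $\delta$ be as in $(*)_4$. By $(*)_3$ some point of $X$ has an ancestor in $A_\delta\subseteq X$. So $X$ is not an antichain, and \ref{0.5}(1) applies.
\end{proof}

\begin{remark}
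For example, $\omega_1^{\omega+2}$ is $\aleph_1$-paradoxical. Split it into intervals $B_t$, $t<\omega_1$, of type $\omega_1^{\omega+1}$. By Milner--Rado \cite{MR}, $B_t$ is an increasing union of sets $B_{t,n}$, $n<\omega$, of type $<\omega_1^\omega$. For $t>0$ let $e_t$ map $\omega$ onto $t$, and for $x\in B_t$ let $F(x)=\{e_t(n):x\notin B_{t,n}\}$. Let $F$ be $\emptyset$ on $B_0$. Then $\otp(S_j)\le\omega_1^{\omega+1}\cdot(j+2)$.
\end{remark}

\section{Paradoxical ordinals and $\IND(\theta)$}

We determine for which $\theta$ there is a $\theta$-paradoxical ordinal (\ref{2.2}), and relate this to $\omega$-Erd\H{o}s cardinals (\ref{2.3}). In \ref{2.4} we show that being paradoxical is not in general a matter of being large enough. The property $\IND$ is the one-sided form of the free subset property; compare \cite{DP}, \cite{Sh513}.

\begin{definition}\label{2.1}
Let $H:{}^{\omega>}\theta\to[\theta]^{\le\aleph_0}$. A finite or infinite sequence $\langle j_0,j_1,\dots\rangle$ from $\theta$ is \emph{$H$-free} if $j_n\notin H(\langle j_{n+1},\dots,j_m\rangle)$ whenever $n\le m$ are in its domain. $\IND(\theta)$ says that every such $H$ has an infinite free sequence.
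\end{definition}

Given $H$, enumerate each of its values. Let $H^*(s)$ consist of the first $\lg(s)$ members of $H(s')$, for all initial segments $s'$ of $s$. Then $|H^*(s)|\le(\lg(s)+1)^2$, and $H^*(s)$ increases when $s$ is extended. The functions $H$ and $H^*$ have the same infinite free sequences.

\begin{claim}\label{2.2}
For an infinite cardinal $\theta$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\IND(\theta)$ fails;
\item[(b)] some indecomposable ordinal of cardinality $\theta$ is $\theta$-paradoxical;
\item[(c)] some ordinal is $\theta$-paradoxical.
\end{enumerate}
\end{claim}

\begin{proof}
\underline{(a)$\Rightarrow$(b)}: Let $H$ have no infinite free sequence. The tree $T$ of finite $H^*$-free sequences is well founded, so the Kleene--Brouwer order well orders it. For $j<\theta$ let $T_j=\{t\in T:j\notin H^*(t)\}$.
\begin{enumerate}
\item[$(*)$] $\otp(T_j)<\otp(T)$.
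\end{enumerate}
[Why? The map $t\mapsto\langle j\rangle{}^\frown t$ is order preserving from $T_j$ into $T$. Its range omits the empty sequence, which is the last element of $T$.]

Split $T$ into intervals according to the terms of $\otp(T)$. By $(*)$, each $T_j$ meets one of these intervals in a set of smaller type than that interval. One interval $J$ serves for a set $W$ of $\theta$ indices. So $t\mapsto H^*(t)\cap W$ shows that $J$ is $\theta$-paradoxical. Every $j\in W$ belongs to $H^*(t)$ for some $t\in J$, so $J$ is infinite and $|J|=\theta$. Thus $\otp(J)$ is as required.

\underline{(b)$\Rightarrow$(c)}: Trivial.

\underline{(c)$\Rightarrow$(a)}: Suppose that $F$ witnesses that $\alpha$ is $\theta$-paradoxical, and that $\IND(\theta)$ holds. Take Skolem hulls in $(\mathcal H(\chi),\in,<^*,F,\alpha,\theta)$, where $\chi$ is large and $<^*$ is a well ordering. Let $H(s)$ be the intersection of $\theta$ with the hull of the range of $s$, and let $\langle j_n:n<\omega\rangle$ be $H$-free. Let $M_n$ be the hull of $\{j_m:m\ge n\}$. Then $M_{n+1}\subseteq M_n$ and $j_n\in M_n\setminus M_{n+1}$.

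If $x\in M_{n+1}\cap\alpha$ then $F(x)\subseteq M_{n+1}$, so $x\in S_{j_n}$. The ordinal $\beta=\otp(S_{j_n})<\alpha$ and the isomorphism from $S_{j_n}$ onto $\beta$ belong to $M_n$. Hence
\[
\otp(M_{n+1}\cap\alpha)\le\otp(M_n\cap S_{j_n})=\otp(M_n\cap\beta)<\otp(M_n\cap\alpha).
\]
This holds for all $n$, a contradiction.
\end{proof}

The next claim is known; part (4) is the argument of Devlin and Paris \cite{DP}.

\begin{claim}\label{2.3}
1) If $\theta\to(\omega)^{<\omega}_2$ then $\IND(\theta)$.

\noindent
2) If $\IND(\theta)$, then $\IND(\theta)$ holds in $L$.

\noindent
3) $\IND(\theta)$ is preserved by ccc forcing.

\noindent
4) If $V=L$ and $\IND(\theta)$, then $\theta\to(\omega)^{<\omega}_2$.
\end{claim}

\begin{proof}
1) Colour $\{j_0<\dots<j_m\}$ by $1$ if $j_0\in H^*(\langle j_1,\dots,j_m\rangle)$, and by $0$ otherwise. On a homogeneous set of type $\omega$ the colour is always $0$, since we can choose $j_1,\dots,j_m$ after more than $(m+1)^2$ of its members. So its increasing enumeration is free.

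2) For $H\in L$ the tree of finite free sequences is in $L$, and well foundedness is absolute.

3) Every $H$ in the extension is pointwise included in one from the ground model.

4) Let $c:[\theta]^{<\omega}\to2$. As in \ref{2.2}, find countable $M_n\prec L_{\theta^{++}}$ containing $c,\theta$, with $M_{n+1}\subseteq M_n$ and $M_{n+1}\cap\theta\ne M_n\cap\theta$. Let $(L_{\beta_n},\theta_n,c_n)$ be the transitive collapse of $(M_n,\theta,c)$. The inclusion induces an elementary embedding of $L_{\beta_{n+1}}$ into $L_{\beta_n}$. So $\beta_n,\theta_n,c_n$ are non-increasing in $n$, the last in the order $<_L$, and hence eventually constant.

For a large $n$ we thus have an elementary $\pi:L_{\beta_n}\to L_{\beta_n}$ which fixes $\theta_n$ and $c_n$ and has a critical point $\nu_0<\theta_n$. Let $\nu_i=\pi^i(\nu_0)$. For $l\le i_1<\dots<i_k$ we have
\[
\forall a\in[\nu_l]^{<\omega}\quad c_n(a\cup\{\nu_{i_1},\dots,\nu_{i_k}\})=c_n(a\cup\{\nu_{i_1+1},\dots,\nu_{i_k+1}\}).
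\]
For $l=0$ this holds because $\pi$ fixes $a$, and applying $\pi^l$ gives the general case. Every $k$-element subset of $\{\nu_i:i<\omega\}$ is obtained from $\{\nu_0,\dots,\nu_{k-1}\}$ by repeatedly shifting final segments. So this set is homogeneous for $c_n$, and its preimage in $M_n$ is homogeneous for $c$.
\end{proof}

\begin{claim}\label{2.4}
1) If $\IND(\kappa)$ fails, then the $\kappa$-paradoxical indecomposable ordinals are unbounded in $\kappa^+$.

\noindent
2) If $\kappa=\kappa^{\aleph_1}$, then the indecomposable ordinals which are not even $\aleph_1$-paradoxical are unbounded in $\kappa^+$.
\end{claim}

\begin{proof}
1) Let $\alpha$ be as in \ref{2.2}(b), with witness $F$, and let $0<\beta<\kappa^+$. Then $\beta\cdot\alpha$ is indecomposable. The map $\beta\cdot\xi+\zeta\mapsto F(\xi)$, for $\zeta<\beta$, shows that it is $\kappa$-paradoxical.

2) Call $p:\omega_1\to\kappa^+$ a \emph{bound} for $\beta$ if some $F:\beta\to[\omega_1]^{<\aleph_0}$ satisfies $\otp(S_j)\le p(j)$ for all $j$. It is then a bound for all smaller ordinals. Call $p$ \emph{total} if it is a bound for every $\beta<\kappa^+$.
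\begin{enumerate}
\item[$(*)$] If $p$ is total, then there is a total $q\le p$ with $q(j)<p(j)$ whenever $p(j)>0$.
\end{enumerate}
[Why? Given $\beta$, let $F$ witness that $p$ is a bound for $\beta+\beta$. Let $t_0(j),t_1(j)$ be the types of $S_j$ in the two halves. For each $j$ use the half in which this type is smaller, and identify both halves with $\beta$. The resulting function still has finite values, so $q_\beta=\min(t_0,t_1)$ is a bound for $\beta$. As $t_0(j)+t_1(j)\le p(j)$, it satisfies the required inequalities. There are at most $\kappa$ functions below $p$, so one $q$ equals $q_\beta$ for unboundedly many $\beta$.]

If there is a total $p$, iterating $(*)$ gives total $p_n$, $n<\omega$, such that for every $j$ some $p_n(j)$ is $0$. Then one $p_n$ vanishes infinitely often, so it is not a bound for $1$, a contradiction.

Hence for $\zeta<\kappa^+$ there is $b(\zeta)<\kappa^+$ for which the constant function $\zeta$ is not a bound. Unboundedly many indecomposable $\alpha<\kappa^+$ have cofinality $\omega$ and are closed under $b$. If such an $\alpha$ were $\aleph_1$-paradoxical, then for some $\zeta<\alpha$ uncountably many $S_j$ would have type $\le\zeta$. So the constant $\zeta$ would be a bound for $\alpha>b(\zeta)$, a contradiction.
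\end{proof}

\section{Complete characterization under GCH and diamonds}

We prove that indecomposable ordinals are positive in three cases: regular uncountable cardinality and not paradoxical (\ref{3.2}), singular cardinality (\ref{3.3}), and cardinality to which Martin's axiom applies, including the countable case (\ref{3.4}). These and \ref{1.1} are combined in \ref{3.5}.

\begin{claim}\label{3.1}
Let $\nu$ be regular uncountable. In a forest, let $\langle B_\xi:\xi\in\Xi\rangle$ be sets of cardinality $\ge\nu$, where $|\Xi|\le\nu$.

\noindent
1) There are pairwise disjoint $B'_\xi\in[B_\xi]^\nu$ and finite sets $r_\xi$ such that, for $x\in B'_\xi$, every ancestor of $x$ in $\bigcup_\zeta B'_\zeta$ belongs to $r_\xi$.

\noindent
2) If $|\Xi|<\nu$, we can demand that $\bigcup_\xi B'_\xi$ is an antichain.
\end{claim}

\begin{proof}
1) Let $f(x)$ be the set of ancestors of $x$. Choose $B''_\xi\in[B_\xi]^\nu$ such that $\langle f(x):x\in B''_\xi\rangle$ is a $\Delta$-system with root $r_\xi$. Let $\langle\xi(\varepsilon):\varepsilon<\nu\rangle$ list every index $\nu$ times. Choose $x_\varepsilon\in B''_{\xi(\varepsilon)}$ by induction so that for all $\zeta<\varepsilon$,
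\[
x_\varepsilon\notin\{x_\zeta\}\cup f(x_\zeta)\qquad\text{and}\qquad x_\zeta\notin f(x_\varepsilon)\setminus r_{\xi(\varepsilon)}.
\]
Fewer than $\nu$ candidates are excluded. Let $B'_\xi=\{x_\varepsilon:\xi(\varepsilon)=\xi\}$.

2) Delete $\bigcup_\xi r_\xi$, which has cardinality $<\nu$.
\end{proof}

\begin{claim}\label{3.2}
If $\alpha$ is indecomposable, $\kappa=|\alpha|$ is regular uncountable and $\alpha$ is not $\kappa$-paradoxical, \underline{then} $\alpha$ is positive.
\end{claim}

\begin{proof}
Fix a forest on $\alpha$. Since $\kappa=\omega^\kappa$, we can split $\alpha$ into consecutive intervals $B_\xi$ of type $\kappa$. Apply \ref{3.1}(1) with $\nu=\kappa$. The set $Y=\bigcup_\xi B'_\xi$ has type $\alpha$. Partition $Y$ into sets $P_j$, $j<\kappa$, each of which meets every $B'_\xi$ in $\kappa$ points. For $x\in B'_\xi$ let
\[
F(x)=\{j<\kappa:r_\xi\cap P_j\ne\emptyset\}.
\]
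These sets are finite and $\alpha$ is not $\kappa$-paradoxical. So for some $j$ the set $Z=\{x\in Y:j\notin F(x)\}$ has type $\alpha$. Since $Z$ is a union of sets $B'_\xi$, also $Z\cap P_j$ has type $\alpha$. An ancestor in $P_j$ of a point $x\in Z\cap B'_\xi$ would belong to $r_\xi\cap P_j=\emptyset$. So $Z\cap P_j$ is an antichain.
\end{proof}

\begin{claim}\label{3.3}
Assume $\kappa$ is singular, $\sigma=\cf(\kappa)$ and $\nu^\sigma<\kappa$ for all $\nu<\kappa$. \underline{Then} every indecomposable $\alpha$ of cardinality $\kappa$ is positive.
\end{claim}

\begin{proof}
Fix a forest on $\alpha$. Choose regular $\kappa_i=\kappa_i^\sigma$, $i<\sigma$, cofinal in $\kappa$, with $\kappa_i>\sum_{j<i}\kappa_j$. We build an antichain in $\sigma$ layers. At each stage we thin out the earlier layers, in order to leave room for the next one.

By induction on $i<\sigma$ we choose $g_i\in\prod_{j<i}\kappa_j$, a family $\cY_i$ of subsets of $\alpha$, a layer $A^i\subseteq\alpha$ and a function $c_i:A^i\to{}^\sigma\kappa_i$. The part of the earlier layers which survives stage $i$ is
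\[
A_i=\bigcup_{j<i}\{x\in A^j:c_j(x)(\xi)=g_\xi(j)\text{ for all }\xi\in(j,i]\}.
\]
We demand:
\begin{enumerate}
\item[(a)] $\cY_0=\{\alpha\}$ and $|\cY_i|<\kappa_i$. Each $Y\in\cY_i$ has indecomposable type $\ge\kappa$ and is disjoint from $D(A_i)$.
\item[(b)] If $b<i$ and $Y\in\cY_b$, then $Y\setminus D(A_i)$ is large in $Y$.
\item[(c)] For $i>0$, $\cY_i$ consists of the pieces of $Y\setminus D(A_i)$, given by \ref{0.5}(3) with $\gamma_*=\kappa$, for all $Y\in\bigcup_{b<i}\cY_b$ whose type is $>\kappa$ and has cofinality $<\kappa_i$.
\item[(d)] $|A^i|=\kappa_i$, the layers are pairwise disjoint, and $A_i\cup A^i$ is an antichain.
\item[(e)] For $Y\in\bigcup_{b\le i}\cY_b$, the function $c_i$ takes every value $\kappa_i$ times on $Y\cap A^i$.
\end{enumerate}

At stage $i$ let
\[
A^-=\bigcup_{j<i}\{x\in A^j:c_j(x)(\xi)=g_\xi(j)\text{ for all }\xi\in(j,i)\}.
\]
If $j<b<i$ then $A^-\cap A^j\subseteq A_b$. So $A^-$ is an antichain, by (d). For $g\in\prod_{j<i}\kappa_j$ let
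\[
A(g)=\bigcup_{j<i}\{x\in A^-\cap A^j:c_j(x)(i)=g(j)\}.
\]
Say that $g$ is \emph{bad} for $Y$ if $Y\setminus D(A(g))$ is small in $Y$.
\begin{enumerate}
\item[$(*)$] If $b<i$ and $g,g'$ are both bad for $Y\in\cY_b$, then $g(j)=g'(j)$ for some $j\in[b,i)$.
\end{enumerate}
[Why? There is $y\in Y\cap D(A(g))\cap D(A(g'))$. As $A^-$ is an antichain, there is a unique $u\in A^-$ with $u\preceq y$, and $u\in A(g)\cap A(g')$. Let $u\in A^j$. If $j<b$ then $u\in A_b$, contradicting (a). So $j\ge b$ and $g(j)=c_j(u)(i)=g'(j)$.]

For each $Y$ which has a bad function fix one, $g_Y$. For $j<i$ choose $g_i(j)<\kappa_j$ different from $g_Y(j)$ for all such $Y\in\bigcup_{b\le j}\cY_b$; there are fewer than $\kappa_j$ of them. By $(*)$, $g_i$ is bad for no $Y\in\bigcup_{b<i}\cY_b$. As $A_i=A(g_i)$, this is (b). Define $\cY_i$ by (c); then (a) holds because $\kappa_i$ is regular.

Next, from each $Y\in\bigcup_{b\le i}\cY_b$ remove $D(A_i)$, the earlier layers and all ancestors of their points. The remaining set has cardinality $\kappa$. Apply \ref{3.1}(2) to these sets with $\nu=\kappa_i$, and let $A^i$ be the resulting antichain. Then (d) holds, and as $\kappa_i^\sigma=\kappa_i$ we can choose $c_i$ satisfying (e). This completes the induction.

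Finally let
\[
X=\bigcup_{j<\sigma}\{x\in A^j:c_j(x)(\xi)=g_\xi(j)\text{ for all }\xi\in(j,\sigma)\}.
\]
It is an antichain, for the same reason as $A^-$. We show by induction on $\otp(Y)$ that $X$ is large in every $Y\in\bigcup_i\cY_i$. By (e) we have $|X\cap Y|=\kappa$, which suffices if $\otp(Y)=\kappa$. Otherwise the cofinality of $\otp(Y)$ is $<\kappa$, because $\kappa$ is singular. So at some stage the pieces of a large subset of $Y$ were added by (c), and $X$ is large in all of them. In particular $X$ is large in $\alpha$.
\end{proof}

The following is due to Larson \cite{La2}, and for countable ordinals to \cite{EHM}. Recall that $\mathrm{MA}_{\aleph_0}$ is a theorem of ZFC.

\begin{claim}\label{3.4}
If $\mathrm{MA}_\kappa$ holds, \underline{then} every indecomposable $\alpha$ of cardinality $\kappa$ is positive.
\end{claim}

\begin{proof}
Fix a forest on $\alpha$. For $Y\subseteq\alpha$ of indecomposable type we define a large $Y^*\subseteq Y$ and a finite set $K(Y)$. If no $Y\cap D(v)$ is large in $Y$, let $Y^*=Y$ and $K(Y)=\emptyset$. Otherwise let $k$ be $\prec$-maximal such that $Y\cap D(k)$ is large in $Y$, and let $Y^*=Y\cap D(k)$ and $K(Y)=\{v:v\preceq k\}$. In both cases:
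\begin{enumerate}
\item[$(*)$] If $v\in K(Y)$ then $Y^*\subseteq D(v)$. If $v\notin K(Y)$ then $Y^*\cap D(v)$ is small in $Y$.
\end{enumerate}
Let $\cY$ be the least family which contains $\alpha$ and, with each $Y$ of type $>\omega$, contains the pieces $Y_t$ of $Y^*$. So $|\cY|\le\kappa$.

Consider the ccc forcing of finite partial functions $p$ from $\alpha$ to $2$ which do not take the value $1$ on $K(\alpha)$. For $Y\in\cY$ and $t_0<\cf(\otp(Y))$ let $E_{Y,t_0}$ be the set of $p$ satisfying one of the following:
\begin{enumerate}
\item[(i)] $p$ takes the value $1$ somewhere on $K(Y)$;
\item[(ii)] $\otp(Y)>\omega$ and $K(Y_t)\subseteq p^{-1}\{0\}$ for some $t>t_0$;
\item[(iii)] $\otp(Y)=\omega$, and for some $x\in Y^*$ after its $t_0$-th point, $p(x)=1$ and all ancestors of $x$ are in $p^{-1}\{0\}$.
\end{enumerate}
This set is dense. Indeed, suppose (i) fails for $p$ and let $p(v)=1$. By $(*)$ the set $Y^*\cap D(v)$ is small in $Y$. If $\otp(Y)=\omega$ it is finite, so we can extend $p$ to satisfy (iii), with $x$ outside $K(\alpha)$. If $\otp(Y)>\omega$, then by $(*)$ and \ref{0.5}(3) we have $v\in K(Y_t)$ for only boundedly many $t$. So we can extend $p$ to satisfy (ii).

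Take a filter meeting these $\le\kappa$ dense sets. Let $C$ be the set of points to which it gives the value $1$, and let $X$ be the antichain of $\prec$-minimal points of $C$. By induction on $\otp(Y)$, using (iii), (ii) and \ref{0.5}(3), $X$ is large in every $Y\in\cY$ with $C\cap K(Y)=\emptyset$. This applies to $Y=\alpha$.
\end{proof}

\begin{theorem}\label{3.5}
Assume GCH, and $\diamondsuit_\kappa$ for $\kappa=\aleph_1$ and for every inaccessible $\kappa$. A limit ordinal is negative \underline{iff} it has a term $\beta$ such that $|\beta|$ is regular uncountable and $\beta$ is $|\beta|$-paradoxical.
\end{theorem}

\begin{proof}
By \ref{0.5}(2) it suffices to consider an indecomposable $\beta$; let $\kappa=|\beta|$. If $\kappa=\aleph_0$, then $\beta$ is positive by \ref{3.4}. If $\kappa$ is singular, then $\beta$ is positive by \ref{3.3}. If $\kappa$ is regular uncountable, then $\diamondsuit_\kappa$ holds, by assumption or by $\circledast$. So by \ref{1.1} and \ref{3.2}, $\beta$ is negative iff it is $\kappa$-paradoxical.
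\end{proof}

\begin{conclusion}\label{3.6}
Assume $V=L$. There is a negative indecomposable ordinal of cardinality $\kappa$ \underline{iff} $\kappa$ is regular uncountable and $\kappa\not\to(\omega)^{<\omega}_2$. For such $\kappa\ge\aleph_2$, both the positive and the negative indecomposable ordinals are unbounded in $\kappa^+$.
\end{conclusion}

\begin{proof}
The hypotheses of \ref{3.5} hold in $L$. The first assertion follows from \ref{2.2} and \ref{2.3}(1),(4). The second follows from \ref{2.4}, as $\kappa^{\aleph_1}=\kappa$ and a $\kappa$-paradoxical ordinal is $\aleph_1$-paradoxical.
\end{proof}

\begin{remark}
We do not decide whether $\diamondsuit_{\aleph_1}$ can be omitted from the hypotheses of \ref{3.5}.
\end{remark}

\section{Independence: all limit ordinals may be positive}

Recall that there is an $\omega$-Erd\H{o}s cardinal iff $\theta\to(\omega)^{<\omega}_2$ for some $\theta$. The following gives \ref{0.2}(3).

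\begin{theorem}\label{4.1}
1) If there is an $\omega$-Erd\H{o}s cardinal, \underline{then} in some ccc extension of $L$ every limit ordinal is positive.

\noindent
2) If there is no $\omega$-Erd\H{o}s cardinal in $L$, \underline{then} some indecomposable ordinal of cardinality $\beth_\omega^+$ is negative.
\end{theorem}

\begin{proof}
1) By \ref{2.3}(1),(2), $\IND(\theta)$ holds in $L$ for some uncountable $\theta$. Force $\mathrm{MA}+2^{\aleph_0}=\theta^+$ over $L$ by a ccc forcing of cardinality $\theta^+$, and work in the extension. By \ref{2.3}(3) and \ref{2.2}, no ordinal is $\theta$-paradoxical. By \ref{0.5}(2) it suffices to consider an indecomposable $\alpha$; let $\kappa=|\alpha|$.

\underline{Case 1}: $\kappa\le\theta$. Then $\mathrm{MA}_\kappa$ holds and we use \ref{3.4}.

\underline{Case 2}: $\kappa>\theta$ is regular. As $\alpha$ is not $\theta$-paradoxical, it is not $\kappa$-paradoxical, and we use \ref{3.2}.

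\underline{Case 3}: $\kappa>\theta$ is singular. For $\nu<\kappa$, counting names shows that $\nu^{\cf(\kappa)}$ is at most $(\nu\cdot\theta^+)^{\cf(\kappa)}$ as computed in $L$. This is $<\kappa$, so we use \ref{3.3}.

2) If $0^\sharp$ exists then $L$ has an $\omega$-Erd\H{o}s cardinal, so $0^\sharp$ does not exist. By Jensen's covering theorem $2^{\beth_\omega}=\beth_\omega^+$; call this cardinal $\kappa$. By $\circledast$ we have $\diamondsuit_\kappa$. By \ref{2.3}(2),(4), $\IND(\kappa)$ fails. So \ref{2.2} gives an indecomposable $\kappa$-paradoxical ordinal of cardinality $\kappa$, which is negative by \ref{1.1}.
\end{proof}

\section{Almost disjoint set mappings}

Erd\H{o}s and Hajnal asked the following (\cite{EH}, see \cite[Problem 1173]{Bl}). Assume GCH, and let $f$ be a set mapping on $\aleph_{\omega+1}$ whose values have cardinality $\le\aleph_\omega$ and pairwise intersections of cardinality $<\aleph_\omega$. Must $f$ have a free set of cardinality $\aleph_{\omega+1}$? The answer is no. We use dense almost disjoint families of ladders, as in the property $\Pr(\lambda,\kappa)$ of \cite{Sh706}, for cofinally many $\kappa$ at once.

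\begin{theorem}\label{5.1}
Assume $\mu$ is singular and $\lambda=\mu^+=2^\mu$. \underline{Then} there are sets $f(\alpha)\subseteq\alpha$, $\alpha<\lambda$, such that
\begin{enumerate}
\item[(a)] $|f(\alpha)\cap f(\beta)|<\mu$ for $\alpha\ne\beta$;
\item[(b)] for every $Y\in[\lambda]^\lambda$ there is $\alpha\in Y$ with $f(\alpha)\cap Y\ne\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\sigma=\cf(\mu)$, and let $\langle\mu_i:i<\sigma\rangle$ be a strictly increasing sequence of cardinals $\ge\sigma$ with limit $\mu$. Let $W_i=\{\delta<\lambda:\cf(\delta)=\mu_i^+\}$ and $W=\bigcup_iW_i$. By $\circledast$ there are cofinal sets $C_\delta\subseteq\delta$ of type $\cf(\delta)$, for $\delta\in W$, such that for each $i$ every $Y\in[\lambda]^\lambda$ includes $C_\delta$ for some $\delta\in W_i$. As $\lambda^\sigma=\lambda$, we can list $\prod_iW_i$ as $\langle\bar\delta^\xi:\xi<\lambda\rangle$, where $\bar\delta^\xi=\langle\delta^\xi_i:i<\sigma\rangle$.

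We choose $f(\alpha)$ by induction on $\alpha$ so that
\begin{enumerate}
\item[$\boxtimes$] $f(\alpha)\cap C_\gamma$ is bounded in $\gamma$ for every $\gamma\in W$.
\end{enumerate}
Write $\alpha$ as an increasing union of sets $I_i$, $i<\sigma$, with $|I_i|\le\mu_i$. Let $E_i=\{\delta_i^\xi:\xi\in I_i\}\cap\alpha$. For $\delta\in E_i$ choose $z_\delta\in C_\delta$ such that
\begin{enumerate}
\item[(i)] $z_\delta>\sup(E_i\cap\delta)$;
\item[(ii)] $z_\delta\notin f(\beta)$ for $\beta\in I_i$;
\item[(iii)] $z_\delta\notin C_\gamma$ whenever $\gamma\in\bigcup_{j<i}W_j$ and $\gamma=\sup(E_i\cap\gamma)$.
\end{enumerate}
This is possible because $\cf(\delta)=\mu_i^+$. Each clause excludes a bounded subset of $C_\delta$: for (ii) use $\boxtimes$ for $\beta$, and (iii) excludes at most $\mu_i$ points. Let $Z_i=\{z_\delta:\delta\in E_i\}$ and $f(\alpha)=\bigcup_iZ_i$.

To check $\boxtimes$, let $\gamma\in W_j$. As $\sigma<\cf(\gamma)$, it suffices to bound each $Z_i\cap C_\gamma$. If $i\le j$ then $|Z_i|<\cf(\gamma)$. If $i>j$ and $\gamma=\sup(E_i\cap\gamma)$, use (iii). Otherwise $E_i\cap\gamma$ is bounded in $\gamma$, and by (i) at most one $\delta\in E_i\setminus\gamma$ has $z_\delta<\gamma$. So $Z_i\cap\gamma$ is bounded in $\gamma$.

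For (a), let $\beta<\alpha$ and, in the notation of stage $\alpha$, let $\beta\in I_i$. By (ii), $f(\alpha)\cap f(\beta)\subseteq\bigcup_{j<i}Z_j$, which has cardinality $<\mu$.

For (b), choose $\xi$ with $C_{\delta_i^\xi}\subseteq Y$ for all $i$, and then $\alpha\in Y$ above $\xi$ and above all the $\delta^\xi_i$. At stage $\alpha$ we have $\xi\in I_i$ for some $i$. Then $\delta=\delta^\xi_i\in E_i$ and $z_\delta\in f(\alpha)\cap Y$.
\end{proof}

\begin{thebibliography}{Sh922}

\bibitem[BL]{BL} J. E. Baumgartner and J. A. Larson, \emph{A diamond example of an ordinal graph with no infinite paths}, Ann. Pure Appl. Logic 47 (1990), 1--10.

\bibitem[Bl]{Bl} T. F. Bloom, \emph{Erd\H{o}s problems}, www.erdosproblems.com.

\bibitem[CG]{CG} F. Chung and R. Graham, \emph{Erd\H{o}s on Graphs: His Legacy of Unsolved Problems}, A K Peters, 1998.

\bibitem[DP]{DP} K. J. Devlin and J. B. Paris, \emph{More on the free subset problem}, Ann. Math. Logic 5 (1973), 327--336.

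\bibitem[Er]{Er} P. Erd\H{o}s, \emph{Some of my favourite problems which recently have been solved}, Proceedings of the International Mathematical Conference (Singapore, 1981), North-Holland, 1982, 59--79.

\bibitem[EH]{EH} P. Erd\H{o}s and A. Hajnal, \emph{Unsolved problems in set theory}, Proc. Sympos. Pure Math. XIII, Part 1, Amer. Math. Soc., 1971, 17--48.

\bibitem[EHM]{EHM} P. Erd\H{o}s, A. Hajnal and E. C. Milner, \emph{Set mappings and polarized partition relations}, Combinatorial Theory and its Applications I, North-Holland, 1970, 327--363.

\bibitem[Je]{Je} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem[La1]{La1} J. A. Larson, \emph{A GCH example of an ordinal graph with no infinite path}, Trans. Amer. Math. Soc. 303 (1987), 383--393.

\bibitem[La2]{La2} J. A. Larson, \emph{Martin's axiom and ordinal graphs: large independent sets or infinite paths}, Ann. Pure Appl. Logic 47 (1990), 31--39.

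\bibitem[MR]{MR} E. C. Milner and R. Rado, \emph{The pigeon-hole principle for ordinal numbers}, Proc. London Math. Soc. 15 (1965), 750--768.

\bibitem[Sh513]{Sh513} S. Shelah, \emph{PCF and infinite free subsets in an algebra}, Arch. Math. Logic 41 (2002), 321--359.

\bibitem[Sh706]{Sh706} S. Shelah, \emph{Universality among graphs omitting a complete bipartite graph}, Combinatorica 32 (2012), 325--362.

\bibitem[Sh922]{Sh922} S. Shelah, \emph{Diamonds}, Proc. Amer. Math. Soc. 138 (2010), 2151--2161.

\end{thebibliography}

\end{document}
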